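\documentclass[epj,nopacs]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}
\sloppy

\title{Exact cosmologies and Solar System bounds in Herglotz-type $f(R,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Herglotz-type $f(R,T)$ gravity contains a prescribed one-form that has been proposed as a substitute for the cosmological constant. We solve the flat cosmology of the linear model $f=R+\alpha T$ for an arbitrary Herglotz function. An expansion history with deceleration parameter $q<1$ can be realized with positive density if and only if it satisfies an explicit integral inequality. For every $\alpha\geq0$, the $\Lambda$CDM expansion, including radiation, is an exact solution from the big bang to the present. One such solution has today the Planck matter density and a vanishing Herglotz vector. The model with a constant effective equation of state, previously integrated numerically, is solved in closed form. At the central values of its recent multi-probe fit it has a singularity at $z\simeq12.4$. We also find optimal bounds showing that the acceleration is temporary for any Herglotz function. In vacuum, the Bianchi identity fixes the static Herglotz vector up to one length. The resulting light deflection is achromatic. For geodesic planetary motion, the Cassini measurement bounds this length by $7$ cm, compared with the earlier $5.5\times10^{12}$ cm.
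}
\maketitle

\section{Introduction}

In the variational principle of Herglotz \cite{Herg}, the Lagrangian may depend on the action, which allows it to describe friction. Its application to gravity began with Lazo et al.\ \cite{Lazo}, and covariant field equations were obtained in \cite{Paiva,Gaset}. They contain a closed one-form $\lambda_\mu$, the Herglotz vector, which is not varied.

Wazny, Csillag, Pinto and Harko \cite{WCPH} combined this principle with $f(R,T)$ gravity \cite{Harko}. Without the Herglotz vector, the linear model $f=R+\alpha T$ has a constant deceleration parameter and is not viable \cite{Velten}. They closed its Friedmann equations with a constant effective equation of state, integrated them numerically, and found agreement with cosmic chronometers for $z\lesssim2$. They also bounded a radial Herglotz vector by the precession of Mercury, and obtained a wavelength-dependent deflection of light.

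Later work treated scalar-tensor representations \cite{Wazny1}, more general matter couplings \cite{Szollosi}, and a logarithmic model \cite{VT2}. The most complete test of the linear model is that of Vishal and Tarai \cite{VT}, who fitted the same closure to chronometer, DESI DR2 and Union3 data. Both \cite{WCPH} and \cite{VT} regard the resulting equations as having no closed-form solution. Neither determines whether the solutions extend to high redshift, or what other Herglotz functions can achieve.

In this work we answer these questions. We show that the fitted solutions are singular at finite redshift, and that this is a defect of the closure. We characterize the histories with $q<1$ that the linear model admits, and prove that the full $\Lambda$CDM history is among them. We then bound the duration of the acceleration. We also solve the static vacuum equations, which tightens the Solar System bound by ten to twelve orders of magnitude, depending on the assumption made about free fall.

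Several of our tools are known. Pereira \cite{Pereira} reduces Herglotz gravity to a weighted ordinary action, and shows that covariance imposes a field equation on a prescribed weight once the metric and matter equations hold; see also \cite{Wazny2}. The Riccati equation used below was linearized in \cite{WCPH} in two cases with constant coefficients. Reconstruction from $H(z)$ by a linear equation goes back to \cite{Boisseau,EFP} in scalar-tensor gravity. There matter is conserved, and without a potential $\Lambda$CDM is reproduced only up to a redshift of order one \cite{EFP}. Our admissibility criterion applies the classical Jacobi--Picone method \cite{Hartman}. Differential inequalities were used in \cite{SW} to limit acceleration in theories with extra dimensions.

The paper is organized as follows. Section~\ref{s2} rewrites the field equations in terms of a weight function. Section~\ref{s3} treats the vacuum and the Solar System tests. Section~\ref{s4} contains the cosmological results, and Section~\ref{s5} discusses their scope. We use $G=c=1$ and signature $(-,+,+,+)$. All fields are smooth. The numbers we derive are evaluated by hand from the displayed formulas.

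\section{Herglotz variational principle for $f(R,T)$ gravity}\label{s2}

The Herglotz Lagrangian is $f(R,T)+16\pi\mathcal L_m+\lambda_\mu s^\mu$, where $s^\mu$ is the action current. The metric field equations are \cite{WCPH}
\begin{align}
&f_RR_{\mu\nu}-\tfrac12fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f_R+H_{\mu\nu}\nonumber\\
&\qquad=8\pi T_{\mu\nu}-f_T(T_{\mu\nu}+\Theta_{\mu\nu})\equiv\mathcal T_{\mu\nu},\label{fe}
\end{align}
where $\Theta_{\mu\nu}=g^{\alpha\beta}\delta T_{\alpha\beta}/\delta g^{\mu\nu}$ and
\begin{align}
H_{\mu\nu}&=f_RK_{\mu\nu}+2\lambda_{(\mu}\partial_{\nu)}f_R-2g_{\mu\nu}\lambda^\rho\partial_\rho f_R,\\
K_{\mu\nu}&=\nabla_{(\mu}\lambda_{\nu)}-\lambda_\mu\lambda_\nu-g_{\mu\nu}(\nabla_\rho\lambda^\rho-\lambda_\rho\lambda^\rho).
\end{align}
Since $\lambda_\mu$ is closed, we can introduce locally a positive weight $W$ by
\begin{equation}
\lambda_\mu=-\partial_\mu\ln W,\qquad \Psi\equiv Wf_R .
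\end{equation}
Then $WK_{\mu\nu}=(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)W$, and the Leibniz rule turns Eq.~(\ref{fe}) into
\begin{equation}\label{feW}
\Psi R_{\mu\nu}-\tfrac12Wfg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\Psi=W\mathcal T_{\mu\nu}.
\end{equation}
We take the divergence, using $\nabla^\mu R_{\mu\nu}=\frac12\nabla_\nu R$ and $(\Box\nabla_\nu-\nabla_\nu\Box)\Psi=R_{\mu\nu}\nabla^\mu\Psi$. The terms in $\nabla_\nu R$ cancel, and we obtain
\begin{equation}\label{bianchi}
\nabla^\mu(W\mathcal T_{\mu\nu})=\tfrac12W\left(f\lambda_\nu-f_T\nabla_\nu T\right).
\end{equation}
Inside matter, this is the balance law of the fluid. In vacuum it constrains $\lambda_\mu$.

\section{Vacuum field and Solar System tests}\label{s3}

\subsection{The vacuum field equations}

Let $f$ be smooth near $(0,0)$, with $f(0,0)=0$ and $f_R(0,0)\neq0$. We assume that $R$ stays in a range where $R=0$ is the only zero of $f(R,0)$. For the linear model this is no restriction.

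In vacuum, Eq.~(\ref{bianchi}) reads $f(R,0)\lambda_\nu=0$. Hence $R=0$ wherever $\lambda_\mu\neq0$. There $f=0$ and $f_R$ is constant, so Eq.~(\ref{feW}) and its trace give
\begin{equation}\label{vac}
WR_{\mu\nu}=\nabla_\mu\nabla_\nu W,\qquad\Box W=0 .
\end{equation}
These are the Brans--Dicke vacuum equations with zero Brans--Dicke parameter, and they do not depend on $f$. For the metric $\tilde g_{\mu\nu}=Wg_{\mu\nu}$ they become
\begin{equation}\label{einst}
\tilde R_{\mu\nu}=\tfrac32\,\partial_\mu\ln W\,\partial_\nu\ln W,\qquad\tilde\Box\ln W=0 .
\end{equation}

\subsection{The static exterior solution}

Consider a static, spherically symmetric and asymptotically flat exterior, with $\lambda_\mu dx^\mu=\psi(r)dr\not\equiv0$. On an interval where $\psi\neq0$, the flux of $\nabla W$ through the spheres is a nonzero constant, by Eq.~(\ref{vac}). By continuity $\psi$ cannot vanish at an end of this interval. Thus Eq.~(\ref{einst}) holds in the whole exterior.

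The static, spherical, asymptotically flat solutions of Eq.~(\ref{einst}) form the Fisher family \cite{Fisher}. In isotropic coordinates, with $W\to1$ at infinity,
\begin{align}
d\tilde s^2&=-U^{2m/\ell}dt^2+U^{-2m/\ell}\Big(1-\frac{\ell^2}{4r^2}\Big)^2d\vec x^{\,2},\\
W&=U^{-2\sigma/\ell},\quad U=\frac{2r-\ell}{2r+\ell},\quad\ell^2=m^2+3\sigma^2,
\end{align}
where $m$ and $\sigma$ are constants. The metric $g=\tilde g/W$ is the Brans class I solution \cite{Brans}. The Herglotz vector is
\begin{equation}\label{psi}
\psi(r)=\frac{3\psi_0}{2(r^2-\ell^2/4)},\qquad\psi_0\equiv\frac43\sigma ,
\end{equation}
with $\psi_0$ normalized as in \cite{WCPH}. The radial profile is therefore not free. Of the three profiles considered in \cite{WCPH}, only the inverse square is compatible with all the field equations.

\subsection{The perihelion precession and the deflection of light}

Suppose that the planets follow geodesics of $W^kg_{\mu\nu}$, with $k$ constant. The value $k=0$ is the law used in \cite{WCPH}, where the acceleration is read off from $g_{00}$. The value $k=2$ corresponds to a particle action carrying the weight $W$. Since $\ln U=-\ell/r+O(r^{-3})$, the metric $W^kg_{\mu\nu}$ has components
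\begin{equation}
-1+\frac{2M}{r}-\frac{2M^2}{r^2}+\dots,\qquad\Big(1+\frac{2\gamma M}{r}+\dots\Big)\delta_{ij},
\end{equation}
where
\begin{equation}\label{gamma}
M=m+(1-k)\sigma,\qquad\gamma=1-\frac{3(1-k)\psi_0}{2M}.
\end{equation}
The post-Newtonian parameter $\beta$ equals one.

Light follows null geodesics, because the weighted Maxwell equation $\nabla_\mu(WF^{\mu\nu})=0$ has the usual principal part. The standard formulas \cite{Will} give
\begin{equation}
\Delta\vartheta_{\rm peri}=\frac{6\pi[M-(1-k)\psi_0]}{a_p(1-e^2)},\quad
\Delta\vartheta_{\rm light}=\frac{2(1+\gamma)M}{b},
\end{equation}
for an orbit with semi-major axis $a_p$ and eccentricity $e$, and a ray with impact parameter $b$. The deflection does not depend on the wavelength. The dependence found in \cite{WCPH} comes from assigning an effective mass to the photon.

Cassini measured $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}. With $M=1.477\times10^5$ cm, Eq.~(\ref{gamma}) gives
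\begin{equation}
(1-k)\psi_0=(-2.1\pm2.3)\ {\rm cm}.
\end{equation}
For both $k=0$ and $k=2$, at two standard deviations,
\begin{equation}\label{bound}
|\psi_0|<7\ {\rm cm}.
\end{equation}
This replaces the bound $5.5\times10^{12}$ cm of \cite{WCPH}, and excludes the value $1.6\times10^{11}$ cm inferred there from light bending.

The bound weakens as $k\to1$. A bound uniform in $k$ follows if the solar matter obeys the same law of free fall as the planets. Take $f=R$ and nonrelativistic matter. With $D_\nu$ the gradient orthogonal to the flow, Eq.~(\ref{bianchi}) gives the acceleration $-(R/16\pi\rho)D_\nu\ln W$, apart from pressure forces. The geodesics of $W^kg_{\mu\nu}$ have acceleration $-(k/2)D_\nu\ln W$. Hence $R=8\pi k\rho$ where $D_\nu W\neq0$, and the trace of Eq.~(\ref{feW}) becomes
\begin{equation}
\Box W=-\tfrac{8\pi}{3}(1-k)W\rho .
\end{equation}
At Newtonian order this gives $\sigma=(1-k)m/3$. Therefore $M\geq m$ and
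\begin{equation}
1-\gamma=\frac{6\sigma^2}{mM}\geq\frac{6\sigma^2}{M^2},
\end{equation}
which is the quadratic dependence on the charge familiar from scalar-tensor gravity \cite{DEF}. Using $1-\gamma<2.5\times10^{-5}$, we find $|\psi_0|\lesssim4\times10^2$ cm for every $k$.

\section{Cosmological applications}\label{s4}

We take a flat FLRW metric with $H>0$ and present scale factor $a=1$, and $\lambda_\mu=(\phi(t),0,0,0)$. The matter is a perfect fluid. As in \cite{WCPH}, we set $\mathcal L_m=p$ and $\Theta_{\mu\nu}=-2T_{\mu\nu}+pg_{\mu\nu}$. A prime denotes $d/dN$, with $N=\ln a$. We write $h=H/H_0$ and $\epsilon=-H'/H=1+q$.

\subsection{The generalized Friedmann equations}

For $f_R>0$, Eq.~(\ref{feW}) gives
\begin{align}
3H^2+3H\dot\Psi/\Psi&=\rho_e,\\
2\dot H+3H^2+(\ddot\Psi+2H\dot\Psi)/\Psi&=-p_e,
\end{align}
where
\begin{align}
f_R\,\rho_e&=8\pi\rho+f_T(\rho+p)+\tfrac12(Rf_R-f),\\
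f_R\,p_e&=8\pi p-\tfrac12(Rf_R-f).
\end{align}
We introduce
\begin{equation}
y=a\Psi,\qquad x=\frac{y'}{y},\qquad\nu=-\frac{3p_e}{\rho_e}.
\end{equation}
The first Friedmann equation is then $\rho_e=3H^2x$, and the second is
\begin{equation}\label{lin}
\ddot y-\nu H\dot y+(\dot H+2H^2)y=0 .
\end{equation}
Equivalently,
\begin{equation}\label{ric}
x'=\mathcal R(x)\equiv-x^2+(\nu+\epsilon)x+\epsilon-2 .
\end{equation}

For the linear model we put $\alpha=16\pi A/3$ and assume $A>-1$. This is the condition that dust contribute positively to $\rho_e$. Writing $p=\omega\rho/3$, with $0\leq\omega\leq1$, we have
\begin{align}
x&=1-\frac{\phi}{H}=\Big(1+A-\frac{A\omega}{9}\Big)\Omega,&\Omega&\equiv\frac{8\pi\rho}{3H^2},\label{xom}\\
\nu&=\frac{\nu_0-\omega}{1-\nu_0\omega/9},&\nu_0&\equiv\frac{A}{1+A}<1 .\label{nu}
\end{align}
Once $H$ and $\omega$ are given, Eq.~(\ref{lin}) is linear. Each of its positive solutions yields $\phi$ and $\rho$ through Eq.~(\ref{xom}), and these solve both Friedmann equations.

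We call a history \emph{admissible} if it is realized with finite $\phi$ and positive $\rho$. This means that Eq.~(\ref{ric}) has a solution with $0<x<\infty$. The present value of $x$ is denoted by $x_0=1-\Phi_0$, where $\Phi_0=\phi_0/H_0$.

We shall use two elementary facts. First, if $q<1$, then $\mathcal R(0)<0$. A solution that is positive at one time therefore stays positive when continued to the past. Second, for any function $X$ and any solution $x$,
\begin{equation}\label{comp}
(X-x)'=X'-\mathcal R(X)-(X+x-\nu-\epsilon)(X-x).
\end{equation}
If $X'\leq\mathcal R(X)$, an integrating factor shows that the inequality $x\leq X$ propagates to the past. Hence, when $q<1$, a finite positive $X$ with $X'\leq\mathcal R(X)$ proves admissibility for every $x_0$ between zero and the present value of $X$, the latter included.

\subsection{Constant effective equation of state}\label{s42}

The closure of \cite{WCPH,VT} is $p_{\rm eff}=w\rho_{\rm eff}$ for dust, where $8\pi\rho_{\rm eff}=3H^2-8\pi\rho$ and $8\pi p_{\rm eff}=-2\dot H-3H^2$. It states that $\epsilon=\frac32[1+w(1-\Omega)]$, or
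\begin{equation}
\epsilon=\epsilon_0+\epsilon_1x,\quad\epsilon_0=\tfrac32(1+w),\quad\epsilon_1=-\frac{3w}{2(1+A)} .
\end{equation}
Equation~(\ref{ric}) now has constant coefficients,
\begin{gather}
x'=-(\kappa x^2-Bx+C),\label{ricw}\\
\kappa=1-\epsilon_1,\quad B=\nu_0+\epsilon_0+\epsilon_1,\quad C=2-\epsilon_0 .\nonumber
\end{gather}
The substitution $x=Y'/(\kappa Y)$ gives $Y''-BY'+\kappa CY=0$. Let $L=\ln(1+z)$ and $D^2=B^2-4\kappa C$. The solution with $Y=1$ and $x=x_0$ today is
\begin{equation}\label{Y}
Y=e^{-BL/2}\Big[\cosh\frac{DL}{2}+\frac{B-2\kappa x_0}{D}\sinh\frac{DL}{2}\Big].
\end{equation}
Integrating $h'/h=-\epsilon$, we obtain the general solution
\begin{equation}\label{hclosed}
H(z)=H_0(1+z)^{\epsilon_0}\,Y^{-\epsilon_1/\kappa},\qquad\phi=H(1-x).
\end{equation}
The cases $\kappa=0$ and $D=0$ follow by taking limits. Two consequences are immediate.

\paragraph{Singularity at finite redshift.}
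Let $w<0$ and $D^2<0$. Then $\epsilon_1$, $C$ and $\kappa$ are positive, and the hyperbolic functions in Eq.~(\ref{Y}) become trigonometric. For every $\Phi_0$, the function $Y$ vanishes at
\begin{equation}\label{zs}
\ln(1+z_s)=\frac{2}{|D|}\Big[\frac\pi2+\arctan\frac{B-2\kappa x_0}{|D|}\Big].
\end{equation}
There $H$, $\rho$ and the curvature diverge. The joint fit of \cite{VT} gives
\begin{equation}\label{fit}
A=1.57^{+0.66}_{-0.51},\quad w=-0.992^{+0.136}_{-0.119},\quad\Phi_0=-0.062^{+0.185}_{-0.157}.
\end{equation}
At the central values, $\kappa=0.4210$, $B=1.2019$, $C=1.988$ and $D^2=-1.903$. Equation~(\ref{zs}) gives
\begin{equation}
\ln(1+z_s)=2.595,\qquad z_s\simeq12.4 .
\end{equation}
This solution does not reach the epoch of recombination.

In fact $D^2<0$ throughout the intervals (\ref{fit}). Put $v=1/(1+A)$ and $\bar w=-3w/2>1$. Then
\begin{equation}
D^2=\big[\tfrac52-\bar w+v(\bar w-1)\big]^2-4(1-v\bar w)\big(\tfrac12+\bar w\big).
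\end{equation}
On these intervals $D^2$ increases with $v$ and is convex in $\bar w$. Its maximum is thus attained at $A=1.06$, at one end of the interval for $w$. The two values are $-0.86$ and $-0.32$. The singularity is always present, although $z_s$ varies strongly over this region.

\paragraph{Existence of a matter era.}
Let $w\neq0$. If $q\to1/2$ as $z\to\infty$, then $x\to1+A$, which must be a fixed point of Eq.~(\ref{ricw}). But
\begin{equation}
\kappa(1+A)^2-B(1+A)+C=A\big(A-\tfrac12\big).
\end{equation}
An asymptotic matter era is therefore possible only for $A=0$ or $A=1/2$. For the choice $A=0.94$, $w=-1.134$ of \cite{WCPH}, the solutions considered there tend in the past to the fixed point $x=2.63$, where $\epsilon=2.11$.

\subsection{Admissible expansion histories}\label{s43}

We now drop the closure. Let $H$ and $\omega$ be given on $I=(N_i,0]$, where $N_i\geq-\infty$, and assume $q<1$. Define
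\begin{align}
P&=h\exp\Big(-\int_0^N\nu\,dN\Big),\\
Q[\eta]&=\int_IP\left[\eta'^2-(1-q)\eta^2\right]dN .
\end{align}
Equation~(\ref{lin}) becomes $(Py')'+(1-q)Py=0$. We claim the following.

\emph{The history is admissible on $I$ with present value $x_0>0$ if and only if}
\begin{equation}\label{crit}
Q[\eta]\geq x_0\,\eta(0)^2
\end{equation}
\emph{for every Lipschitz function $\eta$ that vanishes near $N_i$.}

Suppose first that the history is admissible. Then $(Px)'+Px^2=-(1-q)P$, and an integration by parts gives
\begin{equation}
Q[\eta]-x_0\eta(0)^2=\int_IP(\eta'-x\eta)^2dN\geq0 .
\end{equation}

Conversely, assume Eq.~(\ref{crit}), and let $y$ be the solution with $y(0)=1$, $y'(0)=x_0$. Suppose that $y(N_1)=0$ for some $N_1\in I$, so that $y'(N_1)\neq0$. Set $\eta=y$ on $[N_1,0]$ and $\eta=0$ before $N_1$. Integration by parts gives equality in Eq.~(\ref{crit}). Thus $\eta$ minimizes the nonnegative form $Q[\eta]-x_0\eta(0)^2$. However, for a variation $\zeta$ supported near $N_1$, the first variation of this form is $-2P(N_1)y'(N_1)\zeta(N_1)$, which need not vanish. This contradiction shows that $y>0$. Then $Py'$ is decreasing, so $y'>0$ on $I$, and $0<x<\infty$.

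For dust, the largest present density compatible with a given history is therefore
\begin{equation}
\Omega_0^{\max}=\frac{1}{1+A}\inf_{\eta(0)=1}Q[\eta],
\end{equation}
and the history is admissible exactly when this number is positive.

Each test function gives a constraint that involves no Herglotz function. For example, let $N_i=-\infty$, let $q$ be bounded, and take $\eta=a^n$ with a cutoff that is sent to $-\infty$. Using $\epsilon h=-h'$ we find
\begin{equation}
1+(1+A)\Omega_0\leq(n^2+2n-2-\nu_0)\int_0^\infty\frac{h(z)\,dz}{(1+z)^{2n+1-\nu_0}}
\end{equation}
whenever the integral converges. The Einstein--de Sitter solution saturates this inequality for $A=0$, $n=1$.

\subsection{Exact $\Lambda$CDM expansion}\label{s44}

We consider
\begin{equation}\label{lcdm}
h^2=\Omega_ra^{-4}+\Omega_ma^{-3}+\Omega_\Lambda,\qquad\omega=\frac{a_{\rm eq}}{a+a_{\rm eq}},
\end{equation}
with $a_{\rm eq}=\Omega_r/\Omega_m$. The three constants only parametrize $h$, since the theory has no cosmological constant. The ratio $p/\rho$ is that of the standard mixture of matter and radiation. In terms of $\theta=\Omega_\Lambda/h^2$,
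\begin{equation}\label{theta}
\epsilon=\tfrac12(1-\theta)(3+\omega)<2,\qquad\theta'=2\epsilon\theta .
\end{equation}

\subsubsection{Dust}

Let $\Omega_r=0$, so that $\nu=\nu_0$. For $x>0$ we have
\begin{equation}
\mathcal R(x)\leq-\left[x^2-\big(\nu_0+\tfrac32\big)x+\tfrac12\right].
\end{equation}
If the bracket has no zero on $x\geq0$, then $x$ falls from $\infty$ to $0$ in finitely many e-folds. Admissibility for all $z\geq0$ thus requires $\nu_0\geq\sqrt2-\frac32$, that is,
\begin{equation}\label{thr}
A\geq\frac{4\sqrt2-7}{17}\simeq-0.079 .
\end{equation}

Assume Eq.~(\ref{thr}), and put $\tau=\frac32\sqrt{\Omega_\Lambda}H_0t$, so that $a^3\propto\sinh^2\tau$. Equation~(\ref{lin}) reads
\begin{equation}
y_{\tau\tau}-\frac{2\nu_0}{3}\coth\tau\;y_\tau+\Big(\frac89+\frac{2}{9\sinh^2\tau}\Big)y=0 .
\end{equation}
Setting $y=a^{(2\nu_0+3)/4}Z$, we obtain Legendre's equation
\begin{equation}
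Z_{\tau\tau}+\coth\tau\;Z_\tau+\Big(\frac14+\mu^2-\frac{d^2}{\sinh^2\tau}\Big)Z=0,
\end{equation}
with $3d=\sqrt{(\nu_0+\frac32)^2-2}$ and $3\mu=\sqrt{8-\nu_0^2}$. We select the conical function $Z=P^{-d}_{-1/2+i\mu}(\cosh\tau)$. With $1+2\xi=\cosh\tau=(1-\theta)^{-1/2}$, it is given by \cite{DLMF}
\begin{align}
Z&\propto\Big(\frac{\xi}{1+\xi}\Big)^{d/2}S(\xi),\\
S(\xi)&={}_2F_1\big(\tfrac12+i\mu,\tfrac12-i\mu;1+d;-\xi\big).
\end{align}
Since $\xi'=3\xi(1+\xi)/(1+2\xi)$, the corresponding solution of Eq.~(\ref{ric}) is
\begin{equation}\label{X}
X(\theta;\nu_0)=\frac{2\nu_0+3}{4}+\frac{3}{1+2\xi}\Big[\frac d2+(1+\xi)\frac{\xi S_\xi}{S}\Big].
\end{equation}

No solution that exists for all $z\geq0$ can lie above $X$. Indeed, suppose $x>X$ at an early time, and let $E=\exp\int(2X-\nu_0-\epsilon)dN$. Equation~(\ref{comp}) gives
\begin{equation}
\Big(\frac{1}{E(x-X)}\Big)'=\frac1E .
\end{equation}
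As $a\to0$ we have $2X-\nu_0-\epsilon=3d+O(a^3)$, so $E$ is bounded. Therefore $1/(x-X)$ reaches zero at a finite redshift.

Together with the comparison argument after Eq.~(\ref{comp}), this proves the following.

\emph{The dust $\Lambda$CDM history is admissible for all $z\geq0$ if and only if Eq.~(\ref{thr}) holds and $X$ is finite and positive for $0\leq\theta\leq\Omega_\Lambda$. The possible present densities are then exactly}
\begin{equation}
0<(1+A)\Omega_0\leq X(\Omega_\Lambda;\nu_0).
\end{equation}

While it is positive, $X$ is decreasing. Near $\xi=0$ this follows from Eq.~(\ref{X}). At a first zero of $X'$ we would have $X''=\epsilon'(1+X)<0$, which is impossible.

To evaluate $X$, write $S=\sum_{n\ge0}(-1)^nc_n$, with
\begin{equation}
c_0=1,\qquad\frac{c_{n+1}}{c_n}=\xi\,\frac{(n+\frac12)^2+\mu^2}{(n+1)(n+1+d)} .
\end{equation}
For $\xi<1/2$, the terms $c_n$ decrease, and so do $nc_n$ for $n\geq1$. Thus $S>0$ and $X$ is finite. Stopping at $n=5$ gives a lower bound on $S$ and an upper bound on $-\xi S_\xi$. Table~\ref{tab} lists the terms in two cases, and yields
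\begin{equation}\label{values}
X(0.7;0)>0.05,\qquad X(0.685;0.685)>1.01 .
\end{equation}
In both cases $X$ is positive at all earlier times, and so it is decreasing.

\begin{table}
\caption{Evaluation of Eq.~(\ref{X}).}\label{tab}
\begin{tabular}{lll}
\hline
$(\theta,\nu_0)$&$(0.7,\,0)$&$(0.685,\,0.685)$\\
\hline
$\xi$&0.412871&0.390871\\
$d$&$1/6$&0.555200\\
$\mu^2$&$8/9$&0.836753\\
$c_1$&0.403041&0.273135\\
$c_2$&0.120536&0.064485\\
$c_3$&0.037397&0.016748\\
$c_4$&0.012172&0.004702\\
$c_5$&0.004112&0.001395\\
$S$&$>0.68815$&$>0.77790$\\
$-\xi S_\xi$&$<0.24604$&$<0.18259$\\
$X$&$>0.056$&$>1.0102$\\
\hline
\end{tabular}
\end{table}

\subsubsection{Dust and radiation}

We now allow $\Omega_r>0$, and use $X=X(\theta;\bar\nu)$ as a comparison function, with $\bar\nu$ constant. By Eq.~(\ref{theta}), at fixed $\theta$ radiation multiplies both $\epsilon$ and $\theta'$ by $1+\omega/3$. The terms in $\epsilon$ cancel in the difference
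\begin{equation}\label{key}
\mathcal R(X)-X'=(\nu-\bar\nu)X+\frac\omega3\left(X^2-\bar\nu X+2\right).
\end{equation}
Let $A\geq0$, so that $\nu\geq-\omega$ by Eq.~(\ref{nu}). Choose $\bar\nu=0$. Then $0<X\leq1$ for $\theta\leq0.7$, and
\begin{equation}
\mathcal R(X)-X'\geq\frac\omega3(1-X)(2-X)\geq0 .
\end{equation}
The comparison argument applies, with the following conclusion.

\emph{For every $\alpha\geq0$, every $\Omega_r\geq0$ and every $0<\Omega_\Lambda\leq0.7$, the history (\ref{lcdm}) is an exact solution of the linear Herglotz model for all $z\geq0$, with positive density and finite Herglotz function.}

\subsubsection{The present matter density}

The present density can also be given its observed value. We take the Planck parameters \cite{Planck}
\begin{equation}
\Omega_\Lambda=0.685,\quad\Omega_m+\Omega_r=0.315,\quad a_{\rm eq}\leq1/3000,
\end{equation}
and choose
\begin{equation}\label{flag}
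A=137/63\simeq2.17,\qquad\Phi_0=0 .
\end{equation}
Then $\nu_0=0.685$, and Eq.~(\ref{xom}) gives $\Omega_0=0.3150$. The values (\ref{flag}) lie inside the intervals (\ref{fit}).

\emph{With these data, the history (\ref{lcdm}) is admissible for all $z\geq0$.}

The solution with $x_0=1$ stays positive in the past. We must only exclude that $x\to+\infty$ as $a$ decreases to some $a_b>0$. Suppose that this happens. We shall show that it forces $x_0>1$.

Equation~(\ref{nu}) gives $0.94\,\omega\leq\nu_0-\nu\leq1.03\,\omega$. Hence $\nu+\epsilon\leq2.185$, and
\begin{equation}
\mathcal R(8/5)\geq0.436-0.348\,\omega-1.3\,\theta(3+\omega).
\end{equation}
For $a\leq1/50$ we have $\theta<2\times10^{-5}$. For $1/50\leq a\leq a_1\equiv1/2.7$ we have $\omega\leq1/60$ and $\theta<0.1$. In both ranges $\mathcal R(8/5)>0$. Consequently $x\geq8/5$ for $a_b<a\leq a_1$.

Now let $X=X(\theta;\nu_0)$ and $\delta=X-x$, which is negative near $a_b$. Equation~(\ref{key}) gives
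\begin{equation}
X'-\mathcal R(X)\leq\frac\omega3\left(3.775X-X^2-2\right)\leq0.53\,\omega,
\end{equation}
and so, by Eq.~(\ref{comp}),
\begin{equation}\label{delta}
\delta'\leq0.53\,\omega-(X+x-2.185)\,\delta\qquad\text{where }\delta>0 .
\end{equation}
For $a\leq a_1$ and $\delta>0$ we have $X>x\geq8/5$, and hence $(a\delta)'\leq0.53\,a\omega$. If $a_b<a_1$, integration gives
\begin{equation}
\delta(a_1)\leq0.53\,\frac{a_{\rm eq}}{a_1}\ln\Big(1+\frac{a_1}{a_{\rm eq}}\Big)<0.0034 .
\end{equation}

For $a\geq a_1$ we have $\omega\leq0.0009$, while $X>1.01$ by Eq.~(\ref{values}). As long as $0<\delta\leq0.01$, we have $X+x>2$, and Eq.~(\ref{delta}) gives $\delta'\leq0.185\,\delta+0.0005$. Less than one e-fold remains, so
\begin{equation}
\delta\leq e^{0.185}(0.0034+0.0005)<0.005
\end{equation}
up to the present. The same bound holds if $a_b\geq a_1$. Thus $x_0>1.005$, which is the required contradiction.

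\subsubsection{Non-conservation of matter}

These solutions do not conserve matter, and this cannot be avoided. For conserved dust, $x\propto a^{-3}H^{-2}$, so $x'=(2q-1)x$. Comparison with Eq.~(\ref{ric}) gives
\begin{equation}
q(x-1)=\nu_0x-(x-1)^2 .
\end{equation}
At a zero of $q$ we have $x'=-x$. If $x\neq1$ there, differentiation gives $q'=1+x$. If $x=1$, then $\nu_0=0$ and $q=1-x$ nearby, so $q'=1$. In either case $q'>0$. With conserved dust, the linear model therefore has no transition from deceleration to acceleration.

\subsection{Limits on the accelerated expansion}\label{s45}

Finally we turn to the future. The results of this subsection hold for any $f$ with $f_R>0$ and any Herglotz function, on an interval where
\begin{equation}\label{hyp}
\rho_e>0,\qquad\nu\leq\nu_*,\qquad-2<\nu_*<1,
\end{equation}
with $\nu_*$ constant. The linear model with dust of positive density satisfies these conditions for every $A>-1$. For $A>-2/3$ we may take $\nu_*=\nu_0$.

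\paragraph{Duration of an accelerating phase.}
Suppose that $q\leq q_*\leq0$ on the interval. Equation~(\ref{ric}) gives
\begin{equation}
x'\leq-(x^2-B_*x+C_*),
\end{equation}
with $B_*=1+\nu_*+q_*$ and $C_*=1-q_*$. Since $B_*<2$ and $C_*\geq1$, the quadratic is positive for $x\geq0$. The number of e-folds is therefore bounded by
\begin{equation}\label{efolds}
\Delta N\leq\int_0^\infty\frac{dx}{x^2-B_*x+C_*}.
\end{equation}
The bound is optimal. In the linear model with $\nu_0=\nu_*$ and $q\equiv q_*$, the solution runs from $x=\infty$ to $x=0$ in exactly this many e-folds.

For dust with $A>-2/3$, any accelerating phase obeys
\begin{equation}
\Delta N\leq\frac{2(1+A)}{\sqrt{3+4A}}\arccos\Big(-\frac{1+2A}{2+2A}\Big).
\end{equation}
Letting $\nu_*\to1$ in Eq.~(\ref{efolds}) gives bounds that hold for all $A>-1$. A phase with $q\leq-1/2$ lasts fewer than $2.31$ e-folds, and a de Sitter phase fewer than $1.47$. For $A>-1$, the de Sitter solutions of \cite{WCPH} thus cannot keep a positive density for longer than this.

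\paragraph{Growth of the scale factor.}
Repeated accelerating phases do not evade this restriction. Equation~(\ref{ric}) implies
\begin{equation}
\big(\ln[H(1+x)]\big)'=-\frac{x^2-\nu x+2}{1+x}\leq-\epsilon_*,
\end{equation}
where minimization over $x>0$ gives
\begin{equation}
\epsilon_*=2\sqrt{3+\nu_*}-2-\nu_*>1 .
\end{equation}
Hence $H(1+x)a^{\epsilon_*}$ never increases. If the expansion continues forever under the conditions (\ref{hyp}), then $H\leq{\rm const}\times a^{-\epsilon_*}$, and
\begin{equation}
a(t)=O\big(t^{1/\epsilon_*}\big).
\end{equation}
The exponent is less than one, so there is no future event horizon. It is optimal, being attained in the linear model by the solution with $\nu_0=\nu_*$ and constant $x=\sqrt{3+\nu_*}-1$.

\section{Discussion and final remarks}\label{s5}

We have determined which flat expansion histories with $q<1$ the linear Herglotz model can produce. The approximate agreement with $\Lambda$CDM found in \cite{WCPH,VT} at low redshift can be made exact at all redshifts, with the observed present density. The constant-$w$ closure does not achieve this. Its fitted solutions are singular in the past, so it should not be combined with early-Universe calibrations without modification. Equation~(\ref{hclosed}) and the linear equation (\ref{lin}) provide exact tools for further fits.

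The Herglotz vector can thus imitate a cosmological constant over the whole past, but only for a bounded number of e-folds in the future. In vacuum it is not a free function. Its static profile is given by Eq.~(\ref{psi}), and its amplitude near the Sun is tightly constrained.

Our cosmological results concern the background only. The density history of the exact solutions differs from that of $\Lambda$CDM, and we make no claim about perturbations, nucleosynthesis or the microwave background. We have also followed the formulation of \cite{WCPH}, in which the fluid balance is inferred from the metric equations. Other treatments of the fluid variation \cite{Boehmer} change $\rho_e$ and $p_e$, but not the form of Eq.~(\ref{ric}). If the matter fields are also varied with the weight $W$, a further equation appears \cite{Pereira}, and $\phi$ is no longer free.

A natural next step is to find a covariant law for $\lambda_\mu$ that selects one of the solutions of Section~\ref{s44} and respects the bounds of Section~\ref{s3}. Such a law would also fix the perturbation equations, and allow a test against the growth of structure.

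\end{document}
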